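# Homomorphic images of products of Lie algebras, without the classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergman and Nahlus described the finite-dimensional homomorphic images of direct products of solvable, nilpotent and simple Lie algebras over an infinite field. Their proof in the simple case rests on the classification of simple Lie algebras, including the modular ones, and excludes characteristics 2 and 3. We give a short proof that uses no structure theory of Lie algebras and works in every characteristic. The new step is a direct proof that every finite-dimensional simple Lie algebra over an infinite field satisfies $L=[x,L]+[y,L]$ for some $x,y\in L$.

## 1. Results and earlier work

Throughout, $k$ is an infinite field and $\kappa=\max(|k|,2^{\aleph_0})$. Algebras are over $k$ and need not be associative or unital. We write $AA$ for the span of all products in $A$, and
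$$Z(B)=\{b\in B: bB=Bb=0\}.$$
Simple Lie algebras are nonabelian. An ultrafilter is *$\mu$-complete* if it is closed under intersections of fewer than $\mu$ sets. A cardinal is *small* if it is less than every measurable cardinal greater than $|k|$.

**Theorem 1.** *Let $f:A=\prod_{i\in I}A_i\to B$ be a surjective homomorphism of Lie algebras, with $\dim B<\kappa$ (for instance, $\dim B$ finite).*

1. *If every $A_i$ is solvable, so is $B$. If every $A_i$ is nilpotent, so is $B$.*
2. *Suppose every $A_i$ is finite-dimensional and a direct product of simple Lie algebras. Then $B$ is isomorphic to the product of finitely many of these simple factors, and $f$ splits. If $|I|$ is small, then $f$ factors through the projection onto finitely many $A_i$, so it is continuous in the pro-discrete topology.*

For finite-dimensional $B$, with $\operatorname{char}k\ne2,3$ in part 2, this is the main result of Bergman and Nahlus [BN1]. As in their paper, it follows from two theorems. We prove both in full.

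**Theorem 2.** *For every finite-dimensional simple Lie algebra $L$ over $k$, there are $x,y\in L$ with $L=[x,L]+[y,L]$.*

**Theorem 3.** *Let $f:A=\prod_{i\in I}A_i\to B$ be a surjective homomorphism of algebras, with $\dim B<\kappa$. Then there are distinct $|k|^+$-complete ultrafilters $\mathcal U_1,\dots,\mathcal U_r$ on $I$ $(r\ge0)$ and homomorphisms $f_0:A\to Z(B)$ and $f_1:A\to B$ such that $f=f_0+f_1$ and $f_1$ factors through the natural map*
$$\varphi:A\to A/\mathcal U_1\times\dots\times A/\mathcal U_r .$$
*Moreover:*

- (a) *If $|I|$ is small, every $\mathcal U_m$ is principal.*
- (b) *If $\sup_i\dim A_i$ is small, every ultraproduct $A/\mathcal U_m$ is isomorphic to some $A_i$, and $\varphi$ splits.*

### What was known

Theorem 2 is proved in [BN1, §9] for $\operatorname{char}k\neq2,3$. It is deduced, by a descent argument, from Bois's theorem [Bo] that finite-dimensional simple Lie algebras over algebraically closed fields of those characteristics are generated by two elements. In characteristic zero, two-generation goes back to Kuranishi and uses root systems. In positive characteristic, Bois works case by case through the Block–Wilson–Strade–Premet classification. Recent accounts of bracket width, such as [AR], still refer to [BN1] for this bound, and I know of no earlier proof that avoids the classification.

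Some such bound is unavoidable. If the number of brackets needed to express an element of $A_i$ is unbounded, then $A\neq[A,A]$, and $A$ has a one-dimensional abelian quotient.

Theorem 3 is [BN1, Theorem 19] when $B$ is countable-dimensional and satisfies a chain condition on "almost direct factors". (See the remark in §3 on the wording of (b).) A second approach appears in [BN2]. Building on it, Bergman [Be, Theorem 8] obtained the factorization modulo $Z(B)$ with no chain condition, for $\dim B<|k|$ or $\dim B<2^{\aleph_0}$. That is the simplest earlier route to Theorem 3 that I know. It does not affect the dependence of Theorem 1 on the classification.

### What is new

The main contribution is the proof of Theorem 2 in §2. It replaces the classification, Bois's theorem and the descent argument by an averaging argument for filtrations and one differentiation. It also covers characteristics 2 and 3, which answers the question in [BN1, §13.6].

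Section 3 is a shortened, self-contained arrangement of ideas from [BN1, BN2, Be]. It needs neither almost direct factors nor the construction by valuations and chains of subfields in [BN2].

Beyond basic algebra and the elementary properties of ultrafilters, we quote one textbook fact [CK, Propositions 4.2.2 and 4.2.7]. It serves only to translate the smallness hypotheses.

> **(M)** For a nonprincipal ultrafilter $\mathcal U$ on $I$, there is a largest cardinal $\mu$ such that $\mathcal U$ is $\mu$-complete. This $\mu$ is $\aleph_0$ or measurable, and $\mu\le|I|$.

The tools of §2 have precedents. The differentiation is a variant of the argument, going back to Flanders [F], that a matrix space maps the kernel of a member of maximal rank into its image. Averaging two filtrations to decrease a norm is the convexity idea behind Kempf's optimal destabilizing flags [K]. Irreducibility is used to obtain other rank bounds in [IMQ] and [BC]. No result from these four papers is used.

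## 2. Proof of Theorem 2

Let $e_1,\dots,e_n$ be a basis of $L$. Take independent indeterminates $\xi_{ij}$, for $i\ge1$ and $1\le j\le n$, and put
$$F=k(\xi_{ij}),\qquad E=L\otimes_kF,\qquad x_i=\sum_j\xi_{ij}e_j\in E .$$
Subspaces of $E$ and their dimensions are taken over $F$. Since $[L,L]=L$, we have $[E,E]=E$. We shall show that $E=[x_1,E]+[x_2,E]$.

### Stable subspaces

A $k$-derivation $\partial$ of $F$ acts on $E$ coordinatewise. It satisfies the Leibniz rule for the bracket, because the structure constants lie in $k$. The vectors $\partial x_i\in E$ determine $\partial$ and can be prescribed arbitrarily.

For $z\in L$, define $\partial_z$ by $\partial_zx_i=-[z,x_i]$ for all $i$, and set
$$D_z=\operatorname{ad}z+\partial_z .$$
Then $D_z$ satisfies the Leibniz rule, kills every $x_i$, and agrees with $\operatorname{ad}z$ on $L$. Call a subspace $U\subseteq E$ *stable* if $D_zU\subseteq U$ for all $z\in L$. Sums and intersections of stable subspaces are stable.

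A permutation $\sigma$ of the indices $i$ acts on $F$, and coordinatewise on $E$. It preserves brackets and dimensions. It also commutes with $\operatorname{ad}z$ and $\partial_z$, so it takes stable subspaces to stable subspaces.

**Lemma 4.** *Given finitely many stable subspaces other than $0$ and $E$, there is a permutation $\sigma$ that fixes none of them.*

*Proof.* Choose $N$ so that the reduced row echelon bases of the given subspaces involve only the $\xi_{ij}$ with $i\le N$. Let $\sigma$ exchange $i$ and $i+N$ for $1\le i\le N$.

Suppose $\sigma U=U$ for one of the subspaces. By uniqueness of the reduced echelon basis, $\sigma$ fixes all entries of that basis. Each entry is then a rational function in each of two disjoint sets of variables, so it lies in $k$. Hence $U$ is spanned by $U\cap L$. Stability makes $U\cap L$ an ideal of $L$. So $U$ is $0$ or $E$, a contradiction. ∎

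### Filtrations and their midpoints

A basis $b_1,\dots,b_n$ of $E$ and real *weights* $w_1,\dots,w_n$ define a *filtration* $P$, with terms
$$P^s=\operatorname{span}\{b_l:w_l\ge s\}\qquad(s\in\mathbb R).$$
The dimensions of the terms determine the multiset of weights. Put $q(P)=\sum_l w_l^2$.

Any two filtrations can be defined using the same basis. To recall why, let $(U_a)$ and $(V_b)$ be their decreasing chains of terms, and put $d_{a,b}=\dim(U_a\cap V_b)$. For each $(a,b)$, choose a basis of a complement of $(U_{a+1}\cap V_b)+(U_a\cap V_{b+1})$ in $U_a\cap V_b$. By downward induction, each $U_a\cap V_b$ is spanned by chosen vectors. Their total number is $\sum(d_{a,b}-d_{a+1,b}-d_{a,b+1}+d_{a+1,b+1})=n$, so they form a basis.

If $P$ and $P'$ have weights $w_l$ and $w'_l$ on a common basis, their *midpoint* $P*P'$ is the filtration with weights $(w_l+w'_l)/2$ on that basis. It does not depend on the basis, since
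$$(P*P')^s=\sum_{a+b=2s}P^a\cap P'^{\,b}.\tag{1}$$

**Lemma 5.** *Every stable subspace $K$ satisfies $\dim[K,K]\ge2\dim K-n$.*

*Proof.* Let $P_0$ have weight $1$ on $K$ and weight $0$ on a complement. Let $Q_0$ have weight $2$ on $[K,K]$ and weight $1$ on a complement. For $j=0$, the following hold:

- (i) all terms of $P_j$ are stable;
- (ii) $[P_j^s,P_j^t]\subseteq Q_j^{s+t}$ for all real $s,t$;
- (iii) the mean weights of $P_j$ and $Q_j$ are $\frac1n\dim K$ and $1+\frac1n\dim[K,K]$, respectively.

Given $P_j$ and $Q_j$, use Lemma 4 to choose $\sigma$ moving every term of $P_j$ other than $0$ and $E$. Put
$$P_{j+1}=P_j*\sigma P_j,\qquad Q_{j+1}=Q_j*\sigma Q_j .$$
Property (i) persists by (1). Property (ii) persists by (1) and the inclusion
$$[P_j^a\cap\sigma P_j^b,\;P_j^c\cap\sigma P_j^d]\subseteq Q_j^{a+c}\cap\sigma Q_j^{b+d}.$$
Property (iii) persists because $\sigma$ does not change the multiset of weights.

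We claim that the weights of $P_j$ all tend to their mean. Let $g_j$ be the largest gap between consecutive weights of $P_j$, with $g_j=0$ if all weights are equal. Let $w_l$ and $w'_l$ be the weights of $P_j$ and $\sigma P_j$ on a common basis.

If $g_j>0$, let $s$ be the upper end of that gap. Then $P_j^s$ is neither $0$ nor $E$, so $P_j^s\ne\sigma P_j^s$. Hence, for some $l$, exactly one of $w_l,w'_l$ is at least $s$, and the other is at most $s-g_j$. In all cases, therefore,
$$q(P_j)-q(P_{j+1})=\frac14\sum_l(w_l-w'_l)^2\ \ge\ \frac14\,g_j^2 .$$
Since $q\ge0$, the series $\sum_j g_j^2$ converges, so $g_j\to0$. The weights of $P_j$ lie in an interval of length at most $(n-1)g_j$, which proves the claim.

In particular, the least weight $u_j$ of $P_j$ tends to $\frac1n\dim K$. By (ii),
$$E=[E,E]=[P_j^{u_j},P_j^{u_j}]\subseteq Q_j^{2u_j}.$$
So every weight of $Q_j$ is at least $2u_j$, and (iii) gives $2u_j\le1+\frac1n\dim[K,K]$. Let $j\to\infty$. ∎

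### Conclusion of the proof

Put
$$W=[x_1,E]+[x_2,E],\qquad K=\{a\in E:[a,E]\subseteq W\}.$$
The subspace $W$ is stable because $D_z[x_i,v]=[x_i,D_zv]$. Then $K$ is stable because $[D_za,v]=D_z[a,v]-[a,D_zv]$. Clearly $[K,K]\subseteq W$. Consider the $F$-linear surjection
$$E\oplus E\to W/[K,K],\qquad(y_1,y_2)\mapsto[x_1,y_1]+[x_2,y_2].$$

We claim that its kernel lies in $K\oplus K$. Suppose
$$[x_1,y_1]+[x_2,y_2]=\sum_h[a_h,c_h],\qquad a_h,c_h\in K.$$
Given $z\in L$, apply a derivation $\partial$ with $\partial x_1=z$ and $\partial x_2=0$. This gives
$$[z,y_1]=\sum_h\bigl([\partial a_h,c_h]+[a_h,\partial c_h]\bigr)-[x_1,\partial y_1]-[x_2,\partial y_2]\ \in\ W.$$
Since $L$ spans $E$, we get $y_1\in K$. By symmetry $y_2\in K$, proving the claim.

Counting dimensions and applying Lemma 5,
$$\dim W\ \ge\ \dim[K,K]+2n-2\dim K\ \ge\ n.$$
So the $n\times2n$ matrix $(\operatorname{ad}x_1\mid\operatorname{ad}x_2)$ has a nonzero $n\times n$ minor. This minor is a polynomial over $k$ in the coordinates of $x_1$ and $x_2$. As $k$ is infinite, it is nonzero at some $(x,y)\in L\times L$. For this pair, $L=[x,L]+[y,L]$. ∎

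## 3. Proof of Theorem 3

For an ultrafilter $\mathcal U$ on $I$, "a.e." means "on a member of $\mathcal U$". For infinite $\nu$, the ultrafilter is $\nu^+$-complete exactly when every function on $I$ with at most $\nu$ values is a.e. constant. We begin with a known fact about ultrapowers; compare [BN1, §15] and the final section of [Be].

**Lemma 6.** *If the field $k'=k^I/\mathcal U$ has dimension less than $\kappa$ over $k$, then $\mathcal U$ is $|k|^+$-complete.*

*Proof.* We must show that every $t:I\to k$ is a.e. constant.

Suppose first that $\dim k'<|k|$. If $t$ were not a.e. constant, its class would be transcendental over $k$, since a nonzero polynomial has finitely many roots. The $|k|$ elements $(t-c)^{-1}$, $c\in k$, would then be linearly independent, which is impossible.

Otherwise $|k|\le\dim k'<2^{\aleph_0}$, so $|k'|<2^{\aleph_0}$. Identify the finite binary words with distinct elements of $k$. If some $h:I\to\mathbb N$ were not a.e. constant, it would exceed each fixed integer a.e. The functions
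$$i\mapsto(\text{the first }h(i)\text{ digits of }\alpha),\qquad\alpha\in\{0,1\}^{\mathbb N},$$
would then give $2^{\aleph_0}$ distinct elements of $k'$. So $\mathcal U$ is closed under countable intersections. Now label the elements of $k$ by distinct infinite binary sequences. Each digit of $t$ is a.e. constant, hence so is $t$. ∎

Applying the lemma to a nonprincipal ultrafilter on $\mathbb N$ shows that $\dim k^{\mathbb N}\ge\kappa$.

Now let $f$ be as in Theorem 3. For $J\subseteq I$, let $1_J\in k^I$ be its indicator function, and put $A_J=1_JA$.

**Step 1: a module.** (Compare [BN1, §4] and [BN2, Lemma 2].) If $f(a)\in Z(B)$, $u\in k^I$ and $b\in A$, then
$$f(ua)f(b)=f(a)f(ub)=0,$$
and likewise $f(b)f(ua)=0$. As $f$ is onto, $f(ua)\in Z(B)$. So $M=A/f^{-1}(Z(B))$ is a $k^I$-module, and $\dim_kM<\kappa$.

Call $J$ *null* if $1_JM=0$, that is, if $f(A_J)\subseteq Z(B)$. Subsets and finite unions of null sets are null.

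**Step 2: the ultrafilters.** Suppose $I_1,I_2,\dots$ were pairwise disjoint non-null sets. Choose $a_s\in A_{I_s}$ with nonzero image in $M$. Send $(c_s)\in k^{\mathbb N}$ to the class of the element that equals $c_sa_s$ on each $I_s$ and is zero elsewhere. Multiplying by each $1_{I_s}$ shows that this linear map $k^{\mathbb N}\to M$ is injective. This contradicts $\dim M<\kappa$.

An infinite Boolean algebra has infinitely many pairwise disjoint nonzero elements. So the Boolean algebra of subsets of $I$ modulo null sets is finite. Represent its atoms by disjoint sets $J_1,\dots,J_r$, and put
$$\mathcal U_m=\{J\subseteq I: J_m\setminus J\text{ is null}\}.$$
These are distinct ultrafilters, and a set is null exactly when it lies in none of them.

A function that vanishes on a member of $\mathcal U_m$ kills $1_{J_m}M$. So $1_{J_m}M$ is a nonzero vector space over the field $k^I/\mathcal U_m$. That field therefore has dimension less than $\kappa$ over $k$. By Lemma 6, $\mathcal U_m$ is $|k|^+$-complete.

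**Step 3: the decomposition.** (This is the argument of [BN1, §6].) The map $\varphi$ is onto because the $J_m$ are disjoint. Its kernel $C$ consists of the elements with null support, so $f(C)\subseteq Z(B)$. If $a\in C\cap AA$ has support $J$, then $a=1_Ja\in A_JA_J$, so $f(a)\in Z(B)Z(B)=0$.

Hence there is a linear map $f_0:A\to Z(B)$ that equals $f$ on $C$ and vanishes on $AA$. Both $f_0$ and $f_1=f-f_0$ are homomorphisms, since $f_0$ kills products and its values annihilate $B$. As $f_1(C)=0$, the map $f_1$ factors through $\varphi$.

**Step 4: assertions (a) and (b).** Assertion (a) is immediate from (M).

For (b), put $\nu=\max(|k|,\sup_i\dim A_i)$. By (M), each $\mathcal U_m$ is $\nu^+$-complete. Fix $m$, and give each $A_i$ a basis indexed by the cardinal $\dim A_i$. The dimension is a.e. constant, and then so is each of the at most $\nu$ structure constants. Hence there is $J\in\mathcal U_m$, which we may take inside $J_m$, on which all the $A_i$ are copies of one algebra $S_m$.

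Since $|S_m|\le\nu$, every element of $A_J=S_m^J$ is a.e. constant. So the diagonal embedding $S_m\to A_J$ induces an isomorphism $S_m\cong A/\mathcal U_m$. These embeddings are supported in the disjoint sets $J_m$, so their sum is a homomorphism that splits $\varphi$. ∎

**Remark.** The last sentence of [BN1, Theorem 19] is worded as a bound on each $\dim A_i$. The result in [BN1, §15] from which it is derived bounds the supremum, as (b) does, and that reading is necessary. Suppose $\mu$ is the least measurable cardinal above $|k|$, and let $\mathcal U$ be a nonprincipal $\mu$-complete ultrafilter on $I=\mu$. Take $A_i=k\times V_i$, where $V_i$ has zero multiplication and dimension $|i|$. For the map $A\to k^I/\mathcal U=k$, the ultrafilter $\mathcal U$ must be among the $\mathcal U_m$. But $\dim A/\mathcal U\ge\mu>\dim A_i$ for all $i$.

## 4. Proof of Theorem 1

**Part 1.** Apply Theorem 3, and let $d(i)$ be the derived length of $A_i$. The function $d$ is constant on a member of each $\mathcal U_m$. So for large $c$, the set $J=\{i:d(i)>c\}$ lies in no $\mathcal U_m$, and is null. Thus
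$$B=f(A_{I\setminus J})+Z(B).$$
The first summand has derived length at most $c$, so $B$ is solvable. For nilpotence, use the nilpotency class in place of the derived length.

**Part 2.** Replace the $A_i$ by their simple factors. The new index set is finite or has cardinality at most $|I|$, so smallness is preserved. Theorem 2, applied in each coordinate, gives $A=[A,A]$.

Apply Theorem 3. The homomorphism $f_0$ has abelian image, so $f_0=0$. Since $\sup_i\dim A_i\le\aleph_0$, assertion (b) applies, and $f$ is a composite
$$A\xrightarrow{\ \varphi\ }S_1\times\dots\times S_r\xrightarrow{\ g\ }B,$$
where $\varphi$ splits and each $S_m$ is isomorphic to some $A_i$.

If $\ker g$ projects nontrivially to $S_m$, then it contains $[\ker g,S_m]=S_m$. So $\ker g$ is the product of some of the $S_m$, and $g$ maps the product of the others isomorphically onto $B$. This describes $B$ and shows that $g$, and hence $f$, splits.

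Finally, if $|I|$ is small, then by (a) the map $\varphi$ is the projection onto finitely many factors. So $f$ is continuous. ∎
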